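# Past operators shorten LTL proofs: a hierarchy of refutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Past-time operators add nothing to the expressive power of propositional linear time temporal logic (LTL), or to the complexity of its satisfiability problem. We show that they do add to the power of its proofs. A Hilbert-style refutation has *level k* if its lines use at most $k$ alternating layers of future and past operators. Closed tableaux, such as Reynolds', give refutations of level 1. We prove that the interpolants of level $k$ refutations are exactly the circuits with $k$ alternating blocks of quantifiers, up to a constant factor in size. Hence, for every $k$, some pure future formulas have linear-size refutations at level $k+1$ and no polynomial-size ones at level $k$, unless the polynomial hierarchy collapses. The gap is exponential, with no hypothesis, at the first step for proofs of bounded depth, and at every step once an uninterpreted predicate is allowed. For unrestricted proofs in pure LTL, we show that removing all hypotheses would require a major new lower bound in classical complexity.

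## 1 Introduction

LTL is the standard language for specifying reactive systems, and checking its satisfiability is a basic task in verification. When a formula is unsatisfiable, a checker has in effect to build a proof. Tableaux do this in a particularly transparent way [Wol85, Sch98]. Reynolds' tableau [Rey16] moves forwards in time along independent branches, and its labels speak only about the future.

Can anything be gained by reasoning in another way? The classical theorems suggest not. Past operators can be eliminated from any formula evaluated at the start of time [GPSS80, Gab89]. They leave satisfiability PSPACE-complete [SC85], and the future fragment has a complete axiomatisation of its own [GPSS80].

This paper shows that, as regards the length of proofs, a great deal is gained. For a first example, let $\tau(y)$ be a propositional formula. A short future formula can say that $\tau$ fails now, and that later a counter runs through all values of $y$ and finds $\tau$ true each time. With past operators this is easy to refute: remember the bad value and follow the counter to it. We will see that when $\tau$ is a tautology, any refutation without past operators must contain a proof of $\tau$ from scratch.

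That is the first step of an infinite hierarchy. Each further alternation of past and future in a proof is worth exactly one level of the polynomial hierarchy. The lower bounds hold for every finite system of sound rules, with arbitrary lemmas and shared subformulas.

Section 2 gives some context. Sections 3 and 4 fix the logic and the proof rules, and Section 5 explains the idea and states the results. The lower and upper bounds are proved in Sections 6 and 7, and their consequences in Section 8. Section 9 makes a comparison with Reynolds' tableau, and Section 10 concludes.

## 2 Context and Short Summary of Earlier Work

### 2.1 What past operators are known to do

Lichtenstein, Pnueli and Zuck [LPZ85] argued that past operators make specification and verification more natural. Laroussinie, Markey and Schnoebelen [LMS02] proved that they can make *formulas* exponentially shorter. That does not address proofs of formulas which are already short and pure future. Reynolds' tableau has been extended to inputs with past operators [GMR17], but it introduces no such operators when the input has none.

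Past and future subformulas act like the history and prophecy variables of [AL91]. Frenkel, McMillan, Padon and Shoham [FMPS26] have recently shown that combining forward and backward reasoning can simplify the logical form of first-order invariants.

### 2.2 Lengths of proofs

We work in the framework of Cook and Reckhow [CR79]. If $\mathrm{NP}\ne\mathrm{PSPACE}$ then every proof system for LTL has hard formulas, but this cannot separate one system from another.

Extracting a circuit from a proof is known as feasible interpolation [Kra97]. In non-classical logics it is usually done by attaching a new root to a model [BuP01, Hru07]. Hrubeš obtained exponential lower bounds for several modal logics in this way. Jeřábek [Jer09, Jer20] separated extended Frege from substitution Frege systems, unconditionally for transitive logics of unbounded branching and conditionally for basic logics of bounded branching. Our level 1 argument adapts this technique to a linear flow of time.

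Playing two winning strategies against each other is a familiar device in bounded arithmetic [ST11]. Alternating sweeps along a line appear in the local improvement principles of [KNT11], and games describe the interpolation pairs of bounded-depth Frege systems [Pud19]. Listing the assignments of a quantified formula along a trace is a standard way to prove hardness for LTL [DS02]. Theorem 6 below is in the spirit of a result of Beyersdorff and Pich for quantified Boolean formulas [BeP16].

### 2.3 What is new here?

We know of no earlier result showing that past operators shorten proofs of future formulas superpolynomially. The exact correspondence between temporal alternation in a proof and quantifier alternation in its interpolant also appears to be new. So does the main tool, a way of assigning blame for a faulty inference to one side of a cut in time. It works for arbitrary sound rules, including rules that mix past and future.

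## 3 Syntax and Semantics

Formulas are built from atoms and $\top$ using $\neg$, $\wedge$, the future operators $X,U$ and the past operators $Y,S$. The other Boolean connectives are abbreviations, as are $F\alpha=\top U\alpha$ and $G\alpha=\neg F\neg\alpha$. A *future formula* contains no past operator.

A *word* is a sequence of valuations of the atoms, and a *model* is an $\omega$-word. At position $i$:

- $X\alpha$ holds iff $\alpha$ holds at $i+1$;
- $\alpha U\beta$ holds iff $\beta$ holds at some $j\ge i$ and $\alpha$ holds throughout $[i,j)$;
- $Y\alpha$ holds iff $i>0$ and $\alpha$ holds at $i-1$;
- $\alpha S\beta$ holds iff $\beta$ holds at some $j\le i$ and $\alpha$ holds throughout $(j,i]$.

A formula is *valid* if it holds at every position of every model. The *one-step equations* are the clauses for $X$ and $Y$ together with
$$\alpha U\beta\leftrightarrow\beta\vee(\alpha\wedge X(\alpha U\beta)),\qquad \alpha S\beta\leftrightarrow\beta\vee(\alpha\wedge Y(\alpha S\beta)).$$

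The *size* of a formula is its number of distinct subformulas. Its *depth* is the height of its parse tree, where a nest of consecutive conjunctions counts as one gate. Long disjunctions are written as negated conjunctions.

Let $\mathcal F_0=\mathcal P_0$ be the propositional formulas. Then:

- $\mathcal F_{k+1}$ is the closure of $\mathcal P_k$ under $\neg,\wedge,X,U$;
- $\mathcal P_{k+1}$ is the closure of $\mathcal F_k$ under $\neg,\wedge,Y,S$.

Thus $\mathcal F_1$ is the set of future formulas. Each class is closed under subformulas, and $\mathcal F_k\cup\mathcal P_k\subseteq\mathcal F_{k+1}\cap\mathcal P_{k+1}$.

For a given $k$ we define the *layers*
$$\mathcal L_k=\mathcal F_k,\quad \mathcal L_{k-1}=\mathcal P_{k-1},\quad \mathcal L_{k-2}=\mathcal F_{k-2},\quad\dots,\quad\mathcal L_0=\mathcal F_0 .$$

## 4 Rules

A rule $\pi_1,\dots,\pi_r\,/\,\pi_0$ is *sound* if $\pi_0$ holds everywhere in any model in which all the premises hold everywhere. Axioms are rules with $r=0$. A *calculus* is a finite set of sound rules.

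A *proof* is a sequence of distinct lines, each obtained from earlier ones by a substitution instance of a rule. Its *size* is the number of distinct subformulas in all its lines. A *refutation* of $\phi$ is a proof ending in $\neg\phi$. It has *level $k$* if every line is in $\mathcal F_k$. Level $k$ *simulates* level $j$ if every future formula with a level $j$ refutation of size $s$ has a level $k$ refutation of size polynomial in $s$.

Textbooks often take all substitution instances of classical tautologies as axioms. We call a proof *liberal* if it may do so.

Our lower bounds hold for every calculus. For the upper bounds we use a *rich* calculus. This is one containing modus ponens, necessitation $p\,/\,Gp$, and, as axioms, all valid formulas of at most $c$ symbols up to renaming. Here $c$ is an absolute constant, large enough for the finitely many kinds of step used below.

This convenience costs little. In any complete calculus with these two rules, each of the axioms has a fixed proof. Substituting into those proofs multiplies size by a constant and adds a constant to the level. So our hierarchy is infinite in every such calculus, under the same hypotheses.

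For classical logic, our size measure gives a system polynomially equivalent to extended Frege, EF [CR79, Jer09]. Whether EF is *polynomially bounded*, meaning that all tautologies have polynomial-size proofs, is open. If it is, then $\mathrm{NP}=\mathrm{coNP}$.

## 5 General Idea and Results

### 5.1 Cutting time in two

A tableau branch that has just made a transition has fixed a finite word, and carries a label saying what is still required of the future. If the formula is unsatisfiable, no label can be both reached and satisfied. A refutation has to separate these two kinds of label, and we will measure how hard the separating condition can be.

Call a formula *future-headed* if its main operator is $X$ or $U$, *past-headed* if it is $Y$ or $S$, and *temporal* in either case. The *carry* $\xi^\circ$ of a temporal formula $\xi$ is what its one-step equation asks of the neighbouring position:
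$$(X\alpha)^\circ=(Y\alpha)^\circ=\alpha,\qquad \xi^\circ=\xi\ \text{ if $\xi$ is a $U$- or $S$-formula}.$$

Fix a set of formulas closed under subformulas. A *crossing* $t$ assigns a bit to each of its temporal formulas. Given $t$, we can evaluate formulas on half of a model.

- The *left evaluation* on a finite nonempty word $u$ treats $Y$ and $S$ as usual. It treats $X$ and $U$ by their one-step equations, taking $t(\xi)$ as the value of $\xi^\circ$ just after the end of $u$.
- The *right evaluation* on an $\omega$-word $v$ treats $X$ and $U$ as usual. It treats $Y$ and $S$ by their one-step equations, taking $t(\xi)$ as the value of $\xi^\circ$ just before the start of $v$.

The word $u$ *agrees* with $t$ if, for each past-headed $\xi$, the value of $\xi^\circ$ at its last position is $t(\xi)$. The word $v$ *agrees* with $t$ if, for each future-headed $\xi$, the value of $\xi^\circ$ at its first position is $t(\xi)$.

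**LEMMA 1.** *If $u$ and $v$ both agree with $t$, the two evaluations give the true values of all the formulas in the model $uv$.*

PROOF: Use induction on formulas. Let $\xi$ be future-headed, with its proper subformulas correctly evaluated. Then $\xi$ is correctly evaluated on $v$, so $t(\xi)$ is the true value of $\xi^\circ$ at the start of $v$. The one-step equation now gives the true values on $u$, working backwards. The past-headed case is symmetric and the Boolean cases are immediate. □

A *label* of a future formula $\phi$ is a partial crossing $\Delta$ on the subformulas of $\phi$.

- It is *satisfiable* if some model gives $\xi^\circ$ the value $\Delta(\xi)$ at position 0, for every $\xi$ in the domain of $\Delta$.
- It is *reachable* if some finite nonempty word makes $\phi$ true at position 0 in the left evaluation, for every crossing that extends $\Delta$.

### 5.2 Games

A *$k$-game* $\Phi$ is a Boolean circuit $\theta(x,y)$ preceded by $k$ alternating blocks of quantifiers on the variables $y$. The last block is existential, and blocks may be empty. The variables $x$ are inputs. The size of $\Phi$ is the number of gates and variables.

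Player Right chooses the existential variables and wants $\theta$ true. Player Left chooses the universal ones and wants it false. So a $k$-game is a $\Sigma_k$ circuit when $k$ is odd and a $\Pi_k$ circuit when $k$ is even.

### 5.3 The results

The first two theorems give the correspondence between levels and games.

**THEOREM 2.** *Fix any calculus. From a level $k$ refutation of size $s$ of a future formula $\phi$, liberal or not, one can construct in polynomial time a $k$-game of size $O(s)$ whose input is a label of $\phi$. Right wins it on every satisfiable label, and Left wins it on every reachable label.*

**THEOREM 3.** *From a $k$-game $\Phi$ of size $s$ one can construct in polynomial time a future formula $\phi_\Phi$ of size $O(s)$, and a label $\Delta_x$ for each input $x$, with the following properties.*

1. *If Right wins $\Phi$ at $x$ then $\Delta_x$ is satisfiable. If Left wins then $\Delta_x$ is reachable.*
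2. *In a rich calculus, $\phi_\Phi$ has a level $k$ refutation of size $O(s)$.*

In the next two theorems the upper bounds hold in any rich calculus and the lower bounds in any calculus.

**THEOREM 4.**

1. *For each $k\ge1$ there are future formulas with linear-size refutations at level $k+1$, but no polynomial-size refutations at level $k$ unless $\mathrm{PH}=\Sigma^p_k$. Even polynomial-size liberal refutations at level $k$ would collapse $\mathrm{PH}$.*
2. *There are future formulas with linear-size refutations of unrestricted level, but no polynomial-size refutations at any fixed level $k$ unless $\mathrm{PSPACE}=\Sigma_k^p$.*
3. *If level 1 simulates level 2 in a rich calculus, then EF is polynomially bounded.*

**THEOREM 5.** *The following hold without any hypothesis.*

1. *There are future formulas $\phi_n$ of polynomial size with level 2 refutations of linear size and constant depth. For every $d$, their level 1 refutations of depth $d$ have size $2^{n^{\Omega(1)}}$.*
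2. *Allow one rigid uninterpreted predicate, as in Section 8.3. For each $k\ge 1$ there are future formulas with level $k+1$ refutations of size $O(n)$, whose level $k$ refutations, even liberal ones, have size $2^{\Omega(n)}$.*

The last result explains why Theorem 4 has hypotheses.

**THEOREM 6.** *Suppose $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$. Then, in a rich calculus, every unsatisfiable future formula has a liberal level 1 refutation of polynomial size. If EF is also polynomially bounded, the refutation need not be liberal.*

## 6 Proof of the Lower Bound: From Refutations to Games

We prove Theorem 2. Let $\lambda_1,\lambda_2,\dots$ be the lines of the refutation. The two players will build a crossing $t$ on its subformulas. A referee will then read through the lines to decide who is to blame if they do not fit.

### 6.1 The moves

The *round* of a temporal formula $\xi$ is the least $i$ with $\xi\in\mathcal L_i$. The formulas of round $i$ are future-headed when $k-i$ is even and past-headed when it is odd. So a temporal subformula of $\xi$ with the opposite direction has an earlier round.

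In round $i=1,\dots,k$, one player chooses $t(\xi)$ for all $\xi$ of that round. Right chooses for the future-headed formulas and Left for the past-headed ones.

Right can *play by* any $\omega$-word $v$, setting $t(\xi)$ to the value of $\xi^\circ$ at the first position in the right evaluation. This value depends only on the bits of the past-headed subformulas of $\xi$, which have already been chosen. Whatever Left does, $v$ then agrees with the final crossing. In the same way, Left can play by any finite nonempty word.

### 6.2 The tests

Suppose $\lambda_h$ is obtained by the rule $\pi_1,\dots,\pi_r\,/\,\pi_0$ under the substitution $\rho$. Define a crossing $t_h$ on the subformulas of the rule itself by $t_h(\xi)=t(\xi\rho)$.

- Line $h$ passes its *left test* if some finite nonempty word agrees with $t_h$ and makes $\pi_1,\dots,\pi_r$ true throughout, in the left evaluation.
- It passes its *right test* if some $\omega$-word agrees with $t_h$ and makes $\pi_1,\dots,\pi_r$ true throughout, in the right evaluation.

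A line that is an instance of a classical tautology passes both tests.

The calculus is finite, so each test is one of finitely many fixed Boolean functions, applied to boundedly many bits of $t$.

**LEMMA 7.** *Suppose that $u$ agrees with $t$, and that all lines before $\lambda_h$ are true throughout $u$ in the left evaluation. Then line $h$ passes its left test. If it also passes its right test, then $\lambda_h$ is true throughout $u$. The same holds with left and right exchanged.*

PROOF: Instances of tautologies are true in any evaluation, so suppose that a rule is used. Let $u'$ be the word, of the same length as $u$, that gives each atom $p$ of the rule the values that $p\rho$ has on $u$. By induction, each subformula $\chi$ of the rule has the same values on $u'$ under $t_h$ as $\chi\rho$ has on $u$ under $t$. Hence $u'$ witnesses the left test.

Suppose that $v'$ witnesses the right test. By Lemma 1, the premises hold everywhere in the model $u'v'$. The rule is sound, so $\pi_0$ holds everywhere too. By Lemma 1 again, $\pi_0$ is true throughout the left evaluation on $u'$. Therefore $\lambda_h=\pi_0\rho$ is true throughout $u$.

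The argument for the other side is the same. □

### 6.3 The winner

Given a label $\Delta$, declare that Right wins if both of the following hold:

- $t$ extends $\Delta$;
- either all tests are passed, or the first line that fails a test passes its right test.

This condition is computed by a circuit of size $O(s)$.

Suppose $\Delta$ is satisfiable, by the model $v$, and let Right play by $v$. The subformulas of $\phi$ are future formulas, so their values do not depend on Left's moves, and $t$ extends $\Delta$. If $h$ is the first line to fail a test, Lemma 7 shows inductively that all earlier lines are true throughout $v$. So line $h$ passes its right test, and Right wins.

Suppose $\Delta$ is reachable, by the word $u$, and let Left play by $u$. We may assume that $t$ extends $\Delta$, so that $\phi$ is true at the start of $u$. If all tests were passed, Lemma 7 would make the last line $\neg\phi$ true there as well. So there is a first line that fails a test. By Lemma 7 it passes its left test. Hence it fails its right test, and Left wins.

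This proves Theorem 2. □

## 7 Proof of the Upper Bound: From Games to Refutations

We prove Theorem 3. The formula will say that the trace first lists a winning strategy for Left and then lists one for Right. The refutation will play the two strategies against each other.

### 7.1 The formula

Let the inputs be $x_1,\dots,x_n$, and let the quantified variables be $y_1,\dots,y_m$ in order. Regard $\theta$ as a propositional formula with shared subformulas. Take a new atom $\ell$, and write $L=\ell$ and $R=\neg\ell$. We use $\sigma\in\{L,R\}$ both for a player and for the formula marking that player's side of the trace. Put $\theta^R=\theta$ and $\theta^L=\neg\theta$.

Define
$$d^\sigma_m=\top,\qquad d^\sigma_{j-1}=\begin{cases}d^\sigma_j&\text{if $\sigma$ owns $y_j$},\\ \neg y_j\wedge d^\sigma_j&\text{otherwise},\end{cases}$$
$$c^\sigma_0=X\sigma,\qquad c^\sigma_j=c^\sigma_{j-1}\wedge(y_j\leftrightarrow Xy_j).$$
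So $d^\sigma_j$ says that the opponent's moves after the $j$th are all 0. The formula $c^\sigma_j$ says that the next position is on side $\sigma$ and has the same first $j$ moves.

For each $y_j$ owned by the opponent of $\sigma$ we have an obligation to list the other move:
$$o^\sigma_j\ =\ d^\sigma_{j-1}\rightarrow c^\sigma_{j-1}\,U\,(y_j\wedge d^\sigma_j).$$
Finally, put
$$\omega^\sigma=\sigma\wedge\theta^\sigma\wedge\bigwedge_i(x_i\leftrightarrow Xx_i)\wedge\bigwedge_j o^\sigma_j,$$
$$\zeta=\omega^L\,U\,(d^R_0\wedge G\omega^R),\qquad \phi=\phi_\Phi=L\wedge d^L_0\wedge\zeta .$$
This has size $O(s)$. The label $\Delta_x$ sends $\zeta$ to 1, and sends each $Xx_i$ to the $i$th bit of $x$.

For part 1 of the theorem, suppose that $\sigma$ has a winning strategy at $x$. List the plays consistent with it, in lexicographic order of the opponent's moves. Make $\sigma$ true and hold $x$ fixed throughout. The first play satisfies $d^\sigma_0$, and every play satisfies $\theta^\sigma$.

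Consider a play satisfying $d^\sigma_{j-1}$, where $y_j$ belongs to the opponent. The list keeps the opponent's earlier moves fixed until it reaches a play satisfying $y_j\wedge d^\sigma_j$. The strategy therefore keeps all the first $j-1$ moves fixed until then. So every obligation is fulfilled inside the list.

If $\sigma=R$, repeat the last play for ever. It triggers no obligation, so this model satisfies $\Delta_x$. If $\sigma=L$, then under any crossing extending $\Delta_x$ the list makes $\omega^L$, and hence $\zeta$, true throughout. So $\Delta_x$ is reachable.

### 7.2 Facts and steps

A *fact* is a formula $\chi$ for which we have derived the line $\phi\to\chi$. We read facts at a position where $\phi$ holds, called the *origin*.

A *step* obtains a fact from boundedly many earlier facts, by an implication that is a substitution instance of a valid formula of bounded size. In a rich calculus a step adds $O(1)$ to the size of the proof. Its lines are Boolean combinations of $\phi$ and the facts involved. So it is enough to reach the fact $\bot$ in $O(s)$ steps, using only facts in $\mathcal F_k$.

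Write
$$\mathrm{Const}(\chi)=G(\chi\leftrightarrow X\chi),\qquad \mathrm{Const}^\sigma(\chi)=G(\sigma\wedge X\sigma\to(\chi\leftrightarrow X\chi)).$$
Taking conjunctions apart one conjunct at a time, $O(s)$ steps give the following facts:
$$L\wedge(L\,U\,GR),\tag{S}$$
$$F(\sigma\wedge d^\sigma_0),\quad G(\sigma\to\theta^\sigma),\quad G(\sigma\to o^\sigma_j),\quad G(c_j^\sigma\to X\sigma),\quad \mathrm{Const}(x_i).$$
By (S), the positions from the origin onwards form a finite nonempty left side followed by an infinite right side.

We will define formulas $\mu_1,\dots,\mu_m$ for the moves of one play. Put
$$M_0=\top,\qquad M_j=M_{j-1}\wedge(y_j\leftrightarrow\mu_j),\qquad H^\sigma_j=F(\sigma\wedge d^\sigma_j\wedge M_j).$$
So $H^\sigma_j$ says that the first $j$ moves of this play occur in the list of $\sigma$. We already have $H^L_0$ and $H^R_0$.

**LEMMA 8.** *Suppose that we have the facts $\mathrm{Const}^\sigma(\mu_1),\dots,\mathrm{Const}^\sigma(\mu_j)$ and $H^\sigma_{j-1}$, and that $y_j$ belongs to the opponent of $\sigma$. Then we can derive $H^\sigma_j$. Over all $j$ this takes $O(m)$ steps.*

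PROOF: Let $K_j=G(\sigma\wedge c^\sigma_j\wedge M_j\to XM_j)$. Then $K_0$ is valid. Each $K_j$ follows in one step from $K_{j-1}$, $\mathrm{Const}^\sigma(\mu_j)$ and $G(c^\sigma_{j-1}\to X\sigma)$.

Now $H^\sigma_j$ follows in one step from $H^\sigma_{j-1}$, $K_{j-1}$, $\mathrm{Const}^\sigma(\mu_j)$, $G(\sigma\to o^\sigma_j)$ and $G(c^\sigma_{j-1}\to X\sigma)$. To see this, take a position witnessing $H^\sigma_{j-1}$. It satisfies $\neg y_j\wedge d^\sigma_j$, so if $\mu_j$ is false there we are done. Otherwise $o^\sigma_j$ leads, through positions satisfying $c^\sigma_{j-1}$, to one satisfying $y_j\wedge d^\sigma_j$. Each move along the way preserves $\sigma$, $M_{j-1}$ and $\mu_j$. □

### 7.3 All blocks but the last

Let block $i<k$ consist of $y_{p+1},\dots,y_q$ and belong to $\sigma$. Assume inductively that we have $H^L_p$, $H^R_p$ and $\mathrm{Const}(\mu_j)$ for all $j\le p$, and that $M_p\in\mathcal L_i$. Put
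$$\psi=\sigma\wedge d^\sigma_p\wedge M_p .$$
Thus $H^\sigma_p$ is $F\psi$. Note that $d^\sigma_p=d^\sigma_q$.

**Case $\sigma=L$.** For $p<j\le q$ put
$$\mu_j=L\,U\,\big(R\wedge(\neg\psi\,S\,(\psi\wedge y_j))\big).$$
By (S) and $F\psi$ there is a last position satisfying $\psi$, and it is on the left side. From the origin onwards, $\mu_j$ constantly has the value that $y_j$ has at that position. So one step gives $\mathrm{Const}(\mu_j)$. One step each gives the facts
$$F(\psi\wedge XG\neg\psi\wedge M_j)\qquad(j=p,\dots,q).$$
The last of these gives $H^L_q$. Here $\mathcal L_i=\mathcal P_i$, so $\mu_j\in\mathcal F_{i+1}=\mathcal L_{i+1}$.

**Case $\sigma=R$.** For $p<j\le q$ put
$$\mu_j=R\,S\,\big(L\wedge(\neg\psi\,U\,(\psi\wedge y_j))\big).$$
There is a first position from the origin that satisfies $\psi$, and it is on the right side. From the origin onwards, $\mu_j$ constantly has the value that $y_j$ has at that position. So we get $\mathrm{Const}(\mu_j)$ and, in one step each,
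$$\neg\psi\,U\,(\psi\wedge M_j)\qquad(j=p,\dots,q).$$
The last of these gives $H^R_q$. Here $\mathcal L_i=\mathcal F_i$, so $\mu_j\in\mathcal P_{i+1}=\mathcal L_{i+1}$.

In both cases Lemma 8 gives $H_q$ for the other side, and $M_q\in\mathcal L_{i+1}$. This completes the inductive step.

### 7.4 The last block

The last block $y_{p+1},\dots,y_m$ belongs to Right. Put
$$\psi=R\wedge d^R_p\wedge M_p,\qquad \mu_j=\neg\psi\,U\,(\psi\wedge y_j)\quad(p<j\le m).$$
These formulas lie in $\mathcal F_k$. Write $W(\chi)=G(\neg\psi\to(\chi\leftrightarrow X\chi))$.

For $j>p$, the formula $W(\mu_j)$ is valid. For the earlier $\mu_j$, and for the $x_i$, it follows from constancy. Since $L$ implies $\neg\psi$, we have $\mathrm{Const}^L(\mu_j)$ for all $j$. So Lemma 8 gives $H^L_m$.

Wherever $\psi$ holds, $\mu_j$ and $y_j$ have the same value for $j>p$. One step per variable therefore gives $G(\psi\to M_m)$. Taking $M_m$ apart gives $G(M_m\to(y_j\leftrightarrow\mu_j))$ for each $j$.

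Let $\theta^*$ be $\theta$ with each $y_j$ replaced by $\mu_j$. Induction on the subformulas of $\theta$, with two steps for each, gives
$$W(\theta^*)\qquad\text{and}\qquad G(M_m\to(\theta\leftrightarrow\theta^*)).\tag{$*$}$$

One more step gives $\bot$. By $H^L_m$, some left position satisfies $M_m$ and $\neg\theta$, so $\theta^*$ is false there. By (S) and $F\psi$, a later position satisfies $\psi$. By $W(\theta^*)$, the formula $\theta^*$ is still false at the first such position. But that position satisfies $M_m$ and $\theta$, a contradiction.

We have used $O(s)$ steps. Every fact is built from formulas of $\mathcal F_k$ by Boolean and future operators. This proves Theorem 3. □

If $k$ and the depth of $\theta$ are bounded, then so is the depth of this refutation. This is because $d^\sigma_j$, $c^\sigma_j$, $\omega^\sigma$ and $M_j$ are nests of conjunctions, and each block adds only a constant to the depth of the $\mu_j$.

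## 8 Complexity

### 8.1 The hierarchy

We prove parts 1 and 2 of Theorem 4. Let $\Phi_n$ be $(k+1)$-games, constructible in polynomial time, such that
$$A=\{x:\text{Right wins }\Phi_{|x|}\text{ at }x\}$$
is complete for $\Sigma^p_{k+1}$ when $k$ is even, and for $\Pi^p_{k+1}$ when $k$ is odd. By Theorem 3, the formulas $\phi_{\Phi_n}$ have linear-size refutations at level $k+1$.

Take any level $k$ refutation of $\phi_{\Phi_{|x|}}$. By Theorems 2 and 3, $x\in A$ iff Right wins the extracted $k$-game at $\Delta_x$.

If such refutations have polynomial size, one can be guessed along with the first move and checked in polynomial time. For odd $k$ this puts $A$ in $\Sigma^p_k$. For even $k$ it puts the complement of $A$ there. In both cases a $\Pi^p_{k+1}$-complete set is in $\Sigma_k^p$, so $\mathrm{PH}=\Sigma^p_k$.

A liberal refutation can be supplied as advice instead. Then $\Pi^p_k\subseteq\Sigma^p_k/\mathrm{poly}$, which collapses PH by Yap's theorem [Yap83].

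For part 2, use games with polynomially many blocks that define a PSPACE-complete set. The same argument puts that set or its complement in $\Sigma^p_k$. □

### 8.2 The first step

For a propositional formula $\tau(y)$, regard $\forall y\,\tau$ as a 2-game with no inputs and an empty second block. Call its formula $\phi_\tau$. This is the example from the introduction. It has a level 2 refutation of linear size, whatever $\tau$ is.

**LEMMA 9.** *For each calculus there is a classical Frege system with the following property. If $\tau$ is a tautology and $\phi_\tau$ has a level 1 refutation of size $s$ and depth $d$, not liberal, then $\tau$ has a proof of size $O(s)$ and depth $O(d)$.*

PROOF: Let $v$ be Right's list from Section 7.1, which exists because $\tau$ is a tautology. All the lines are valid future formulas. Let $t$ be the crossing with which $v$ agrees. Then $t(\zeta)=1$, and by Lemma 7 every right test is passed.

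Translate formulas by left evaluation on a one-letter word with symbolic $y$. That is, let $\chi^\flat$ keep the atoms $y_j$, send $\ell$ to $\top$ and other atoms to $\bot$, commute with the Boolean connectives, and satisfy
$$(X\alpha)^\flat=t(X\alpha),\qquad(\alpha U\beta)^\flat=\beta^\flat\vee(\alpha^\flat\wedge t(\alpha U\beta)).$$

Consider the rule used at line $h$. It contains no past operator. Translate it in the same way, using $t_h$ and keeping its atoms. The translated inference is an instance of the resulting propositional rule.

That rule is sound. A valuation satisfying its premises is a one-letter word witnessing the left test. Join this to a witness of the right test, and apply Lemma 1 and the soundness of the original rule.

Only finitely many propositional rules arise in this way, so they all belong to one Frege system. The translation multiplies size and depth by constants. Writing $\beta=d_0^R\wedge G\omega^R$, the last line is, apart from conjuncts $\top$, the formula $\neg(\beta^\flat\vee\neg\tau)$. From this, $\tau$ follows in boundedly many lines. □

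If level 1 simulates level 2, Lemma 9 gives every tautology a polynomial-size EF proof. This is part 3 of Theorem 4.

For part 1 of Theorem 5, let $\tau$ be the pigeonhole tautology for $n$ holes. The level 2 refutation has constant depth. On the other hand, for every Frege system and every depth there is $\delta>0$ such that, for large $n$, proofs of $\tau$ of that depth contain at least $2^{n^\delta}$ distinct subformulas [PBI93, KPW95, UF96]. Lemma 9 transfers this bound to level 1. □

### 8.3 One uninterpreted predicate

Add an $m$-ary connective $Q$. Each model interprets it by an arbitrary Boolean function, the same one at all times. It may be thought of as a read-only memory. We count it as a Boolean connective when defining levels, and allow all instances of the following axioms:

$$\textstyle\bigwedge_j(\alpha_j\leftrightarrow\beta_j)\to(Q(\bar\alpha)\leftrightarrow Q(\bar\beta)),\tag{Q1}$$
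$$\textstyle\bigwedge_j(\alpha_j\leftrightarrow X\beta_j)\to(Q(\bar\alpha)\leftrightarrow XQ(\bar\beta)),\tag{Q2}$$
$$\textstyle Y\top\wedge\bigwedge_j(\alpha_j\leftrightarrow Y\beta_j)\to(Q(\bar\alpha)\leftrightarrow YQ(\bar\beta)).\tag{Q3}$$

We use Håstad's depth hierarchy theorem in its form for small bottom fan-in [Has87]. Let $T_{d,N}$ be the read-once tree of $d$ alternating levels of AND and OR gates, all of fan-in $N$.

> For each $d\ge2$ there is $\varepsilon>0$ such that, for large $N$, every depth $d$ circuit computing $T_{d,N}$ with bottom fan-in at most $N^\varepsilon$ has size at least $2^{N^\varepsilon}$.

Håstad's own functions have unequal fan-ins. They are restrictions of $T_{d,N}$ or its dual, so this form follows from his.

To prove part 2 of Theorem 5, let $\Phi$ have no inputs, $k+1$ blocks of $n$ variables each, and $\theta=Q(y)$. As a function of the truth table of $Q$, its value is $T_{k+1,N}$ with $N=2^n$.

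The refutation in Section 7 looks inside $\theta$ only to obtain $(*)$. Here the second fact in $(*)$ comes from (Q1) by necessitation. The first comes from (Q2) by necessitation, after collecting the facts $W(\mu_j)$ into one. So there is a level $k+1$ refutation of size $O(n)$.

Now take a level $k$ refutation of size $s$. Fix an interpretation of $Q$ and use it in both evaluations. We extend the tests of Section 6.2 to the new axioms.

- An instance of (Q1) is true in every evaluation, and passes both tests.
- An instance of (Q2) can be false only at the last position of a left evaluation. It is true there provided that
$$t(XQ(\bar\beta))=Q\big(t(X\beta_1),\dots,t(X\beta_m)\big).$$
Take this equation as the right test, and let the left test always be passed. The equation holds whenever some $\omega$-word agrees with $t$.
- An instance of (Q3) is treated symmetrically, with the corresponding equation for $Y$ as its left test.

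Lemma 7 then holds as before. We obtain a $k$-game which, for every $Q$, has the same winner as $\Phi$.

A play consists of at most $s$ bits. For a fixed play the referee reads at most $s$ fixed entries of the table of $Q$, so its verdict is a DNF of width at most $s$. The top disjunction merges with Right's last move. Thus $T_{k+1,N}$ has a circuit of depth $k+1$, bottom fan-in at most $s$ and size $2^{O(s)}$. Hence $s=\Omega(N^\varepsilon)=2^{\Omega(n)}$. □

### 8.4 The substitution rule

The substitution rule allows any substitution instance of an earlier line to be inferred. Classically it is no stronger than sharing subformulas (see [Jer09]). For the future fragment of LTL the situation is different.

**THEOREM 10.** *In a rich calculus with the substitution rule, every $\phi_\Phi$ has a level 1 refutation of size $O(s^2)$, however many blocks $\Phi$ has. So level 1 without substitution does not simulate level 1 with it, unless $\mathrm{NP}=\mathrm{PSPACE}$.*

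PROOF: Take the $\mu_j$ to be new atoms. We derive the lines
$$\Lambda_j:\qquad\phi\wedge\mathrm{Const}(\mu_1)\wedge\dots\wedge\mathrm{Const}(\mu_j)\to\neg(H^L_j\wedge H^R_j)$$
for $j=m,\dots,0$. For $j=m$, induction on $\theta$ gives $\mathrm{Const}(\theta^*)$ and $G(M_m\to(\theta\leftrightarrow\theta^*))$. These contradict $H^L_m\wedge H^R_m$.

Given $\Lambda_j$, form its two instances with $\top$ and $\bot$ in place of $\mu_j$. Assume the antecedent of $\Lambda_{j-1}$, together with $H^L_{j-1}$ and $H^R_{j-1}$. The owner of $y_j$ satisfies at least one of the two instances of its $H_j$. By Lemma 8, the other side satisfies both instances of its own. This contradicts one of the instances of $\Lambda_j$, giving $\Lambda_{j-1}$ in $O(s)$ steps.

Finally, $\Lambda_0$ refutes $\phi$. The second claim follows by using the formulas from part 2 of Theorem 4. □

### 8.5 Why a hypothesis is needed

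We prove Theorem 6. Let $\phi$ be an unsatisfiable future formula with $n$ subformulas. A *type* is an assignment of truth values to them that respects the Boolean connectives. Draw an edge $a\to b$ between types when the one-step equations hold. Define:

- $I(a)$, meaning that $a$ is a type reachable from a type making $\phi$ true;
- $r(a)$, the number of types reachable from $a$, written in $n+1$ bits;
- $e_\xi(a)$, for each subformula $\xi=\alpha U\beta$, meaning that all types in the strongly connected component of $a$ make $\xi$ true and $\beta$ false.

Suppose that $I(a)$ holds and $a\to b$. Then $I(b)$ holds and $r(b)\le r(a)$. If $r(b)=r(a)$, then $a$ and $b$ lie in the same component, so they agree on every $e_\xi$. In that case some $e_\xi(a)$ holds. Otherwise a path that reached the component and toured it for ever would fulfil all its eventualities and give a model of $\phi$.

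These functions are computable in polynomial space from $\phi$ and $a$. By hypothesis they have polynomial-size circuits. Substituting the subformulas of $\phi$ for the inputs gives future formulas $I$, $r_1,\dots,r_{n+1}$ and $e_\xi$, with $r_1$ the most significant bit.

Gate by gate, we can prove that $X$ commutes with these circuits. The one-step equations are axioms. Each statement above, read with $a$ as the current type and $b$ as the next, is a classical consequence of those lines. So it is available in a liberal proof.

Put $E_j=\bigwedge_{i\le j}(r_i\leftrightarrow Xr_i)$ and $E=E_{n+1}$. Necessitation and induction give the fact $GI$, and then the facts
$$G(E_{j-1}\wedge Xr_j\to r_j),\qquad G\Big(E\to\bigvee_\xi e_\xi\Big),$$
$$G(E\wedge e_\xi\to Xe_\xi),\qquad G(e_\xi\to\xi\wedge\neg\beta).$$

A bit that never rises is eventually constant. So $FGE_j$ follows from $FGE_{j-1}$ in one step, and we obtain $FGE$.

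The last two displayed facts give $G(GE\to\neg e_\xi)$ in one step, since $\xi$ cannot be postponed for ever. Collecting these over all $\xi$ contradicts $FGE$ and the second displayed fact.

The refutation has level 1 and polynomial size. If EF is polynomially bounded, each tautology used can be replaced by a polynomial-size proof. □

So any superpolynomial lower bound for level 1 in a rich calculus would show that $\mathrm{PSPACE}\not\subseteq\mathrm{P/poly}$ or that EF is not polynomially bounded. Conversely, by Theorem 4, past operators give a superpolynomial saving if $\mathrm{NP}\ne\mathrm{PSPACE}$ or EF is not polynomially bounded.

## 9 Comparison with Reynolds' Tableau

We now place the tableau of [Rey16] in the hierarchy, using its rules for the primitive connectives. Its static rules decompose a label until it is *poised*. TRANSITION then moves to the next time point. The two PRUNE rules cross a leaf only when its poised label repeats that of an ancestor.

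**THEOREM 11.** *If the tableau for $\phi$ has $N$ nodes and all its branches are crossed, then in a rich calculus $\phi$ has a level 1 refutation of size polynomial in $N$ and the size of $\phi$.*

PROOF: Identify each pruned leaf with a proper ancestor that has the same label, obtaining a directed graph. Let $\gamma_v$ be the conjunction of the label of node $v$. There is a short proof that $\gamma_v$ is contradictory, or that it implies the disjunction of the $\gamma_w$ over its children $w$, or, at a TRANSITION, that it implies $X\gamma_w$.

We refute the $\gamma_v$ one strongly connected component at a time, from the bottom upwards. Components without cycles are immediate. Let $C$ have a cycle. Static rules consume formulas, so every cycle contains a TRANSITION.

There is a formula $\xi=\alpha U\beta$ such that $X\xi$ is in every poised label of $C$, and no edge within $C$ takes the $\beta$ alternative of the rule for $\xi$. Otherwise a path from the root that used every edge of $C$ infinitely often would fulfil all its eventualities. As in the soundness proof of [Rey16], it would describe a model of $\phi$. But $\phi$ is unsatisfiable, by the completeness theorem there.

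Let $\pi$ be the disjunction of the $\gamma_v$ over the poised nodes of $C$. All children outside $C$ have been refuted already. Working backwards along static edges, we derive $\gamma_v\to\pi$ for each $v\in C$.

In the same way we derive $\gamma_v\to\neg\beta$ whenever the label of $v\in C$ contains $\xi$. At a node where $\xi$ is decomposed, this holds because the $\beta$ child lies outside $C$.

Hence we have $\pi\to X(\pi\wedge\neg\beta)$ and $\pi\to X\xi$. Necessitation and induction give $\neg\pi$, and so $\neg\gamma_v$ for all $v\in C$. □

The tableau is therefore subject to all our level 1 lower bounds. So is any refinement of it whose refutations translate into level 1, whatever future formulas it introduces as lemmas and however often it reuses them.

## 10 Conclusion

Past operators can be removed from LTL formulas, but under standard hypotheses they cannot be removed from LTL proofs at polynomial cost. A proof with $k$ layers passes information $k$ times across a cut in time, and its interpolants are exactly the circuits with $k$ blocks of quantifiers. This gives a strict hierarchy of proof systems on pure future formulas, with the tableau at the bottom.

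For unrestricted proofs in pure LTL the separations are conditional. Theorem 6 shows that they will remain so until a major classical lower bound is proved. They are unconditional at the first step for bounded depth, and at every step with an uninterpreted predicate.

Two questions remain. We do not know whether the higher steps can be separated unconditionally for bounded-depth proofs in pure LTL. It would also be useful to have a tableau that discovers for itself the past formulas used in Section 7. The formulas $\phi_\Phi$ provide a graded set of benchmarks for such a tool.
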